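# The universal state sum without handle moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker showed that a finite semisimple pivotal $n$-category with a nondegenerate evaluation map has a unique $(n{+}1)$-dimensional path integral, and derived his universal state sum from it. We give a simpler proof. For PL manifolds it uses no theorem about moves between handle decompositions or triangulations. Associativity of gluing is the naturality of one linear map, and topological invariance comes from sweeping a cone with a linear function.

## 1 Introduction

Skein theory produces the lower dimensions of a TQFT without any choices. The path integral of an $(n{+}1)$-manifold is different. It is computed by cutting the manifold into balls, and one must show that the cuts do not matter. Walker [W06, W21] proved this, in the form of Theorem 2.1.1 below. He defines the path integral from a handle decomposition and appeals to the Cerf-theoretic fact that any two decompositions are related by slides and cancellations. He checks cancellation using minimal idempotents, and then proves the gluing axiom by a further induction.

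Here we cut the manifold into the dual cells of a triangulation. Gluing is associative and commutative, so the cells can be assembled in any order. In an arbitrary subdivision of a cone, order the vertices by a generic linear function. Each dual cell is then attached along a ball, and such an attachment changes nothing. Since two triangulations have a common subdivision, invariance follows. The lemma that compares a triangulation with a subdivision also gives the gluing axiom.

Building the pairings inductively from the ball, and the central role of associativity, are Walker's ideas. Unpublished work of Reutter and Walker, announced in [W21], extends the handle argument beyond the semisimple case. Haïoun [Hai24] gives a general handle presentation using Cerf theory with corners, and Wesley [Wes26] restates Walker's theorem for disk-like categories.

Closest to our topology are the state sums of Liu [Liu24] and Feng–Liu [FL26]. They also pass to a common subdivision and evaluate inside a ball. Their argument removes simplices, and [FL26] relies on the shellable refinements of [AB17]. With dual cells every subdivision works as it stands. The sweep is borrowed from PL Morse theory [Ban67, GKR19], and linear functions are used similarly to collapse star-shaped complexes [Adi13]. The linear map in our associativity proof is the classical averaging map for symmetric algebras (compare [Hig55]).

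As in [W21], manifolds are compact and PL, and either all oriented or all unoriented. Subsection 4.3 covers the smooth case, where we do still quote Cerf's theorem.

## 2 The state sum

### 2.1 The path integral

Let $C$ be a linear pivotal $n$-category over a field $\Bbbk$, in any model that has string diagrams on our manifolds. For an $n$-manifold $M$, let $A(M;c)$ be the skein module with boundary condition $c$. For an $(n{-}1)$-manifold $Q$, let $A(Q;c)$ be the skein category. Appendix A lists the standard facts about them that we use. A bar denotes reversal of orientation, if there is one. A pairing is *perfect* if it is nondegenerate and both spaces are finite-dimensional.

A *path integral* assigns to each $(n{+}1)$-manifold $W$ a functional $Z(W)$ on $A(\partial W)$, subject to two axioms.

**Invariance.** An isomorphism $W\to W'$ carries $Z(W)$ to $Z(W')$.

**Gluing.** $Z$ takes disjoint unions to tensor products. The pairings
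$$A(M;b)\otimes A(\overline M;b)\to\Bbbk,\qquad \langle x,y\rangle=Z(M\times I)(x\cup y)$$
are perfect. If $W_{\rm gl}$ is obtained by identifying disjoint copies of $M$ and $\overline M$ in $\partial W$, then
$$Z(W_{\rm gl})(c_{\rm gl})=\sum_\alpha Z(W)(c\cup e_\alpha\cup e^\alpha).$$
Here $c$ is a diagram on the rest of $\partial W$ that restricts to $b$ along both copies of $\partial M$, and $e_\alpha,e^\alpha$ are dual bases.

For an orthogonal basis this is the formula of [W21], where the rule for disjoint unions is used tacitly.

**Theorem 2.1.1** (Walker)**.** *Suppose that, for all $j$ and all boundary conditions $c$:*

1. *$A(S^j\times B^{n-j};c)$ is finite-dimensional;*
2. *the category $A(S^j\times B^{n-j-1};c)$ is semisimple;*
3. *$z$ is a functional on $A(S^n)$, invariant under automorphisms of $B^{n+1}$, which pairs $A(B^n;c)$ nondegenerately with $A(\overline{B^n};c)$.*

*Then there is a unique path integral with $Z(B^{n+1})=z$.*

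Semisimple means that every module is a direct sum of simple modules. By its invariance, $z$ is defined on the boundary of any $(n{+}1)$-ball. The theorem is proved in Subsection 4.2.

### 2.2 The sum

To write $Z$ as a state sum, Walker also assumes that $\Bbbk=\mathbb C$, that $C$ has a conjugation, and that $C$ is weakly complete. These assumptions play no part in the proof of Theorem 2.1.1.

Let $m$ be a $p$-morphism, that is, a diagram on $B^p$, and let $d=n-p\ge1$. The algebra $E(m)=A(B^d\times B^p;\partial(B^d\times m))$ is semisimple, and it is commutative if $d\geq2$. Call $m$ *minimal* if $E(m)$ is simple. *Weakly complete* means that every morphism is isomorphic to a sum of minimal ones. Two minimal morphisms are *equivalent* if a nonzero morphism joins them. Choose a representative of each class, and put
$$\operatorname{tr}(m)=z\big(\partial(B^{d+1}\times m)\big),\qquad N(m)=\sum_{y:\,m\to m}\frac{\operatorname{tr}(y)^2}{N(y)},$$
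where the sum is over representatives. For $n$-morphisms, the representatives are an orthogonal basis, with $\operatorname{tr}(y)=z(y\cup\overline y)$ and $N(y)=\operatorname{tr}(y)^2$.

Take a cell decomposition of a closed manifold $W$ and thicken it to handles. A labeling $\beta$ assigns a representative $(n{+}1{-}j)$-morphism to each $j$-cell, for $j=n+1,\dots,1$ in turn. The boundary of each label must be the diagram that the earlier labels draw on the linking sphere. The labeling draws a diagram $\beta(\partial h)$ on the boundary of each handle $h$.

**Corollary 2.2.1** (Walker)**.** *With $N=1$ for $0$-handles,*
$$Z(W)=\sum_\beta\prod_h\frac{z(\beta(\partial h))}{N(\beta(h))}.$$
*In particular the sum does not depend on the cell decomposition.*

## 3 A special case

Let $n=1$, let $C$ be the algebra of $r\times r$ matrices, and let $z=\lambda\operatorname{Tr}$. We are given the pairing on an interval, for which $e_{ij}$ and $e_{ji}/\lambda$ are dual bases. Cutting an annulus along an interval gives the pairing on a circle:
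$$\langle a,b\rangle=\sum_{i,j}z(a\,e_{ij}\,b\,e_{ji}/\lambda)=\operatorname{Tr}(a)\operatorname{Tr}(b).$$
This is perfect on $A(S^1)=C/[C,C]$. For $\Bbbk[x]/(x^2)$ the same construction gives a degenerate form, so semisimplicity matters at this point. We can now glue along any $1$-manifold, and a closed surface receives $\lambda^\chi$.

The general proof follows the same course. It starts from a ball, then treats thickened $1$-manifolds, then thickened $2$-manifolds, and so on.

## 4 Proof of invariance

### 4.1 From path integral to state sum

For completeness we deduce Corollary 2.2.1 from Theorem 2.1.1, following [W21, §4.1]. Nothing here is used later.

Fix a boundary diagram $a$ on $\partial B^p$, let $d=n-p\geq1$, and write $[m]=S^d\times m$. We claim that the $[m]$, for representatives $m$ with boundary $a$, form an orthogonal basis of $A(S^d\times B^p;S^d\times a)$ with norms $N(m)$.

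*The $[m]$ with $m$ minimal span.* Near a generic slice $\mathrm{pt}\times B^p$, any diagram is a product $B^d\times m$. An isomorphism $m\cong\bigoplus m_i$, unwound $d$ times, writes this product as a combination of diagrams each having some $m_i$ as a slice. So we may take $m$ minimal. Stretching the product over most of $S^d$ gives $[m]$ with an element of $E(m)$ inserted. This is a multiple of $[m]$: either $E(m)=\mathbb C$, or $d=1$ and $E(m)$ is a matrix algebra whose commutators vanish on the circle.

*They are nonzero.* Capping off $[m]$ gives $\operatorname{tr}(m)$, which is the value at $1$ of a nondegenerate trace on the matrix algebra $E(m)$.

*Equivalent ones are proportional.* If $d=1$, then $m$ and $m'$ are multiples of one simple object. If $d\ge2$, choose a minimal $y:m\to m'$. Put $m$ and $m'$ on the hemispheres of $S^d$ and $y$ on the equator. Shrinking either hemisphere shows that this diagram is a multiple of both $[m]$ and $[m']$. It is nonzero because $\operatorname{tr}(y)\neq0$.

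*Inner products.* Cut $S^d$ along its equator. The gluing axiom and induction on $d$ show that the inner product of $[m]$ and $[m']$ is $\sum_{y:m\to m'}\operatorname{tr}(y)^2/N(y)$. (For $d=1$ the cut consists of two balls, and terms with different basis vectors on them vanish.) This is zero for inequivalent $m,m'$, and is $N(m)$ for $m=m'$. The claim follows.

Now remove the handles of $W$ in order of decreasing index. A $j$-handle is attached along $S^{j-1}\times B^{n+1-j}$, with a product boundary condition given by the earlier labels. The gluing axiom sums over its labels with weight $z(\beta(\partial h))/N(\beta(h))$. This proves the corollary. The same argument applies when $W$ has boundary, once the boundary diagram is isotoped to be a product along each handle.

### 4.2 Constructing the path integral

The gluing axiom refers to $Z(M\times I)$, so we induct on the number of directions in which a manifold is not a product. The induction has three steps. Step 1 shows that gluing is defined and associative. Step 2 shows that gluing up dual cells gives an invariant. Step 3 collects the results.

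We first name the gluing operation. Write $W=W_1\cup_MW_2$ when $M=W_1\cap W_2$ is a codimension-zero submanifold, possibly empty, of both boundaries. Suppose we have a functional on $A(\partial(M\times I))$ whose pairings are perfect. For functionals $\varphi_i$ on $A(\partial W_i)$, define
$$(\varphi_1\star\varphi_2)(x_1\cup x_2)=\sum_\alpha\varphi_1(x_1\cup e_\alpha)\,\varphi_2(e^\alpha\cup x_2)=\varphi_1(x_1\cup Rx_2).$$
Here $x_i$ is a diagram on $\partial W\cap W_i$, and $Rx_2\in A(M;b)$ is determined by $\langle Rx_2,\cdot\,\rangle=\varphi_2(\,\cdot\cup x_2)$. Both the pairing and $\varphi_2$ allow a morphism of $A(\partial M)$ to slide across $\partial M$, so $R$ commutes with these morphisms. By (A3), $\varphi_1\star\varphi_2$ is a functional on $A(\partial W)$.

If $W_2$ is a collar $M\times I$ and $\varphi_2$ is the pairing, then $R$ is the identity, so $\varphi_1\star\varphi_2=\varphi_1$. A ball attached along a ball is a collar. Hence, when $W_2$ and $M$ are balls and the pairing comes from $z$,
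$$\varphi\star z=\varphi,\qquad\text{and in particular}\qquad z\star z=z\ \text{ if $W_1$ is also a ball.}\tag{4.2.1}$$

**Proposition 4.2.2.** *For $0\le k\le n+1$ there are functionals $Z(X;F)$ on $A(\partial(X\times F))$, where $X$ is any $k$-manifold and $F$ is any $(n{+}1{-}k)$-ball, with the following properties.*

*(a) They are invariant under isomorphisms $f\times g$, multiplicative in $X$, and equal to $z$ when $X$ is a ball.*

*(b) For each $(k{-}1)$-manifold $Y$, the pairings on $Y\times F$ given by $Z(Y;F\times I)$ are perfect. Using these pairings, $Z(X_1\cup_YX_2;F)=Z(X_1;F)\star Z(X_2;F)$.*

*(c) $Z(Y\times I;F)=Z(Y;F\times I)$.*

In the oriented case an orientation of $X\times F$ is understood. For $k=0$, take tensor products of copies of $z$; parts (b) and (c) are vacuous. Now let $k\ge1$, and assume the proposition for smaller $k$. A "functional on $X$" will mean a functional on $A(\partial(X\times F))$, and gluing along $Y$ will mean gluing along $Y\times F$ with the pairing in (b). By (a), this pairing is unchanged by reflecting $I$, so $\star$ is commutative.

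**Step 1: gluing is defined and associative.**

Let $Y=Y_1\cup_PY_2$ be a $(k{-}1)$-manifold, and put $M=Y\times F$, $M_i=Y_i\times F$ and $Q=P\times F$. Fix a boundary condition on $\partial M$. By (A2) we may assume that it splits along $\partial Q$, and we omit it from the notation. Then
$$U(y)=A(M_1;y),\qquad V(y)=A(M_2;y)$$
are a right and a left module over $\mathcal A=A(Q)$, and $A(M)=U\otimes_{\mathcal A}V$.

Suppose the pairings on $M_1$ and $M_2$ are perfect. They identify the modules of $\overline M_1$ and $\overline M_2$ with the pointwise duals $U^*$ and $V^*$. Thus
$$A(\overline M)^*=(V^*\otimes_{\mathcal A}U^*)^*=\operatorname{Hom}_{\mathcal A}(U^*,V).$$
By (b) for $k-1$, with fibre $F\times I$, the pairing on $M$ is obtained by gluing the pairings on $M_1$ and $M_2$ along $Q\times I$. As a map $A(M)\to A(\overline M)^*$, it is therefore
$$\Phi_V:U\otimes_{\mathcal A}V\to\operatorname{Hom}_{\mathcal A}(U^*,V),\qquad \Phi_V(u\otimes v)(u')=\sum_\alpha u'(ue_\alpha)\,e^\alpha v.\tag{4.2.3}$$
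Here $u\in U(y)$, $v\in V(y)$ and $u'\in U^*(y')$, while $e_\alpha\in\mathcal A(y',y)$ and $e^\alpha\in\mathcal A(y,y')$ are dual bases for the pairing on $Q\times I$. (If $P$ is empty, as it is when $k=1$, then $\mathcal A=\Bbbk$ and this is just multiplicativity.)

The pairing on $Q\times I$ evaluates two morphisms placed around a circle, so it has the form $\tau(ee')=\tau(e'e)$. It follows that $\sum e_\alpha\otimes e^\alpha$ commutes with the morphisms of $\mathcal A$. So (4.2.3) defines a map for every module $V$ with finite-dimensional values, and this map is visibly natural in $V$.

**Lemma 4.2.4.** *The pairings on $Y\times F$ are perfect for every $(k{-}1)$-manifold $Y$.*

*Proof.* Induct on the number of handles of $Y$, and let $Y_2$ be the last handle, of index $j$. Then $M_2$ is a ball, so its pairings are perfect by hypotheses 1 and 3. Also $Q\cong S^{j-1}\times B^{n-j}$, so $\mathcal A$ is semisimple.

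The double of $M_2$ along $Q$ is $S^j\times B^{n-j}$, so $V^*\otimes_{\mathcal A}V$ is finite-dimensional. Each simple summand $V_0$ of $V$ contributes a summand $V_0^*\otimes_{\mathcal A}V_0$, which is nonzero because evaluation is nonzero on it. Hence $V$ is a finite sum of simple modules. It is therefore a summand of a finite sum of representable modules, and $U\otimes_{\mathcal A}V$ is finite-dimensional.

By naturality it remains to show that $\Phi_V$ is bijective for $V=\mathcal A(y,-)$. In that case $\tau$ identifies $V^*$ with $\mathcal A(-,y)$, so the source and target of $\Phi_V$ are both $U(y)$. Since $\sum\tau(e^\alpha)e_\alpha=\mathrm{id}_y$, the map is the identity. ∎

This is the only use of semisimplicity. We can now glue along every $Y$. Moreover, (4.2.3) is bijective for *every* splitting of $Y$, because it is a perfect pairing.

Say that $k$-manifolds $X_1,X_2,X_3$ form a *junction* if they meet pairwise in codimension-zero submanifolds $Y_{ij}$ of their boundaries, and $P=X_1\cap X_2\cap X_3$ is a codimension-zero submanifold of each $\partial Y_{ij}$. Any of these may be empty.

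**Lemma 4.2.5.** *Let $\varphi_i$ be a functional on $X_i$. At a junction,*
$$(\varphi_1\star\varphi_2)\star\varphi_3=\varphi_1\star(\varphi_2\star\varphi_3)=(\varphi_1\star\varphi_3)\star\varphi_2.$$
*The outer two terms also agree in the degenerate case where $X_2\cap X_3$ is just $P$.*

*Proof.* Fix a diagram $x_1\cup x_2\cup x_3$ on the outer boundary, and let $\mathcal A=A(P\times F)$. Let $U$, $V$ and $V'$ be the $\mathcal A$-modules of $Y_{13}$, $Y_{12}$ and $Y_{23}$. Orient the first two as boundary of $X_1$ and the third as boundary of $X_2$. After inserting the $x_i$:

- $\varphi_1$ is a functional on $U\otimes_{\mathcal A}V$;
- $\varphi_2$ is a functional on $V^*\otimes_{\mathcal A}V'$, that is, a module map $g:V'\to V$;
- $\varphi_3$ is a functional on $V'^*\otimes_{\mathcal A}U^*$, that is, a module map $h:U^*\to V'$.

By the definition of $\star$, the functional $\varphi_1\star\varphi_2$ is $\varphi_1\circ(1\otimes g)$, and $\varphi_2\star\varphi_3$ corresponds to $gh$. The first two terms in the lemma are therefore
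$$\varphi_1\big((1\otimes g)\,\Phi_{V'}^{-1}(h)\big)\qquad\text{and}\qquad\varphi_1\big(\Phi_V^{-1}(gh)\big).$$
They are equal by naturality of $\Phi$. Exchanging the indices $2$ and $3$ gives the other equality. In the degenerate case both outer terms are $\varphi_1(x_1\cup Rx_2\cup Rx_3)$. ∎

**Step 2: dual cells.**

Let $T$ be a triangulation of $X$, with barycentric subdivision $T'$. The dual cell $D_v$ of a vertex $v$ is its star in $T'$. It is a $k$-ball, and consists of the points whose $v$-th barycentric coordinate is maximal.

Near a point where exactly $r+1$ coordinates are maximal, their differences split off a factor $\mathbb R^r$, compatibly with all subcomplexes of $T$. There the dual cells are the standard $r+1$ cones dividing $\mathbb R^r$, times a $(k{-}r)$-manifold. Consequently any union of dual cells is a manifold, and three unions with no cell in common form a junction.

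Order the vertices, give each dual cell the functional $z$, and glue the cells on one at a time:
$$Z_T(X)=(\cdots((z\star z)\star z)\cdots)\star z.$$
By Lemma 4.2.5 two consecutive cells can be exchanged. So $Z_T(X)$ is independent of the order. We also write $Z_T$ for the same construction applied to a subcomplex.

**Lemma 4.2.6.** *If $X=X_1\cup_YX_2$ and the $X_i$ are subcomplexes of $T$, then $Z_T(X)=Z_T(X_1)\star Z_T(X_2)$.*

*Proof.* The dual cells of $X_1$, $X_2$ and $Y$ are their nonempty intersections with the $D_v$. Let $G$ be the union of the first several cells of $X$, and let $D$ be the next cell. Put $G_i=G\cap X_i$ and $D_i=D\cap X_i$, and let each piece stand for its functional.

Assume inductively that $G=G_1\star G_2$. We also have $D=D_1\star D_2$. Indeed, either one $D_i$ is empty, or they are balls meeting in the ball $D\cap Y$ and (4.2.1) applies. Now
$$\begin{aligned}G\star D&=((G_1\star G_2)\star D_1)\star D_2\\&=((G_1\star D_1)\star G_2)\star D_2\\&=(G_1\star D_1)\star(G_2\star D_2).\end{aligned}$$
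Each line is Lemma 4.2.5 with $P=G\cap D\cap Y$. The first uses the junction $(G,D_1,D_2)$. The second is the degenerate case, since $G_2\cap D_1=P$. The third uses the junction $(G_1\cup D_1,G_2,D_2)$. This completes the induction. ∎

**Lemma 4.2.7.** *Let $X$ be a simplicial cone $v*L$ on a $(k{-}1)$-sphere or ball $L$, and let $K$ be any subdivision of it. Then $Z_K(X)=z$.*

*Proof.* Choose $f:X\to\mathbb R$ affine on each simplex of $v*L$, with $f(v)=0$ and with generic positive values at the vertices of $L$. Then $f$ takes distinct values at the vertices of $K$. Order them by $f$. By (4.2.1), it is enough to show that the dual cell of each vertex $w\ne v$ meets the union of the earlier cells in a $(k{-}1)$-ball.

Put $t=f(w)$, and let $\Lambda$ be the link of $w$ in $K$. Send the barycentre of $w*\sigma$ to the barycentre of $\sigma$, for each simplex $\sigma$ of $\Lambda$. This identifies the intersection in question with the union of the dual cells, in $\Lambda$, of the vertices where $f<t$. In each simplex of $\Lambda$ on which $f-t$ changes sign, move the barycentre to an interior point where $f=t$. This gives an isomorphic derived subdivision, in which the union becomes $\Lambda\cap\{f\le t\}$. That set is the link of $w$ in $X_t=\{f\le t\}$.

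The function $f$ increases linearly along each ray from $v$. So $X_t$ is a cone neighbourhood of $v$, with $w$ in its base. Hence $X_t$ is a $k$-ball with $w$ on its boundary, and the link of $w$ in it is a $(k{-}1)$-ball. ∎

Now let $K$ be any subdivision of $T'$. Each dual cell $D_v$ of $T$ is a cone, and $K$ subdivides it. The two lemmas give
$$Z_K(X)=Z_K(D_{v_1})\star\cdots\star Z_K(D_{v_m})=z\star\cdots\star z=Z_T(X).$$
The barycentric subdivisions of any two triangulations have a common subdivision. So $Z(X;F):=Z_T(X)$ does not depend on $T$.

**Step 3: conclusion.**

The construction is natural and multiplicative, and it gives $z$ on a ball by Lemma 4.2.7. This is (a). Part (b) is Lemmas 4.2.4 and 4.2.6.

For (c), build $Y$ from handles $h_i$ attached along regions $P_i$, and build $Y\times I$ from the balls $h_i\times I$. By (b), both sides of (c) have the form $z\star\cdots\star z$. The pairings used come from $Z(P_i\times I;F\times I)$ on the left and from $Z(P_i;F\times I\times I)$ on the right. These agree by (a) and (c) for $k-1$. (If $k=1$, the $P_i$ are empty.) Proposition 4.2.2 is proved.

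*Proof of Theorem 2.1.1.* Take $k=n+1$ and put $Z(W)=Z(W;\mathrm{pt})$. By (c), the pairings in (b) are those defined by $Z(M\times I)$. For a self-gluing, write $W_{\rm gl}\cong W\cup_{M\sqcup\overline M}(M\times I)$. Then (b) gives
$$Z(W_{\rm gl})(c_{\rm gl})=\sum_{\alpha,\gamma}Z(W)(c\cup e_\alpha\cup e^\gamma)\,\langle e_\gamma,e^\alpha\rangle=\sum_\alpha Z(W)(c\cup e_\alpha\cup e^\alpha).$$
So $Z$ is a path integral.

Let $Z'$ be another, with $Z'(B^{n+1})=z$. We show that $Z'(X\times F)=Z(X;F)$ by induction on $\dim X$. In dimension zero this is invariance and multiplicativity. In general, build $X$ from balls. Both sides are then $z\star\cdots\star z$, and the pairings agree by induction. Taking $F$ to be a point gives $Z'=Z$. ∎

### 4.3 Smooth manifolds

Only Step 2 is special to PL topology. In the smooth case, with the conventions of [W21] for corners, we replace it by Cerf's theorem ([Cer70]; see [GS99, Theorem 4.2.12]). It says that any two handle decompositions of a compact manifold are related by isotopies of attaching maps, exchanges of consecutive disjoint handles, and creation or removal of cancelling pairs.

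Define $Z(X;F)=z\star\cdots\star z$ using a handle decomposition of $X$. Isotopies do not change it, by (A1), and exchanges do not, by Lemma 4.2.5. A cancelling pair in standard position forms a junction with the earlier handles. Its two handles meet in a ball, and their union is attached along a ball. So
$$(\varphi\star z)\star z=\varphi\star(z\star z)=\varphi\star z=\varphi.$$
This proves independence of the decomposition, and hence (a). Part (c) follows as before, since the $h_i\times I$ are handles of $Y\times I$.

For (b), obtain $X$ from $X_1\sqcup X_2$ by attaching the $h_i\times I$, now as handles of one higher index. At each stage $X_1\sqcup X_2$, the handles already added, and the next handle form a junction. Lemma 4.2.5 therefore gives
$$Z(X;F)=\big(Z(X_1;F)\otimes Z(X_2;F)\big)\star Z(Y\times I;F).$$
By (c) the last factor is the pairing on $Y$, so this equals $Z(X_1;F)\star Z(X_2;F)$. The rest of the proof is unchanged.

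## A Skein modules and PL facts

The module $A(M;c)$ is spanned by the string diagrams on $M$ that restrict to $c$, modulo the relations that hold in balls. The objects of $A(Q;c)$ are the diagrams on $Q$ that restrict to $c$, and its morphisms are skeins in $Q\times I$. We use the following standard facts [W06; MW12; W21, Appendix A]. They need no finiteness assumption and involve no $(n{+}1)$-manifolds.

**(A1)** Isomorphisms act on skein modules, and isomorphisms that are isotopic rel boundary act equally. Product collars can be inserted or removed. Disjoint unions go to tensor products.

**(A2)** After an isotopy, a diagram splits along any given decomposition of a manifold into codimension-zero pieces. An isotopy of a boundary condition is an invertible morphism of $A(\partial M)$.

**(A3)** Gluing diagrams gives an isomorphism $A(M_1\cup_QM_2)\cong A(M_1)\otimes_{A(Q)}A(M_2)$, for any fixed boundary condition that splits along $\partial Q$.

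From PL topology we use only the following [RS72, Chapters 2, 3 and 6].

- Two triangulations have a common subdivision, in which given subpolyhedra can be made subcomplexes.
- Links are PL invariants. A cone neighbourhood of a point in a manifold is a ball, and the link of a boundary point is a ball.
- Collars and handle decompositions exist.
- A pair consisting of a $k$-ball and a $(k{-}1)$-ball in its boundary is isomorphic to $(B^{k-1}\times I,\,B^{k-1}\times0)$.
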